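\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Kp}{K^{\mathrm{perf}}}
\newcommand{\pairing}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\GCD}{GCD}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Supp}{Supp}

\title[Common divisors and points of order $p$]{Common divisors of elliptic divisibility sequences and points of order $p$}
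\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 2004 Silverman conjectured that, for any two non--torsion points on an elliptic curve over $\F_q(t)$, the $n$-th terms of their divisibility sequences have a common divisor of degree at least $cn$ for infinitely many $n$ prime to the characteristic $p$. In this note we give counterexamples for $p=2,3,5,7,11$. We show that the degree stays bounded exactly when the two points generate, over the endomorphism ring, a module with a point of order $p$. For dependent points, and for curves with constant $j$--invariant, this is the only way in which the conjecture can fail. For independent points and non--constant $j$ we obtain only the lower bound $c\sqrt{n}$.
\end{abstract}

\maketitle

\section{Introduction}
Let $k$ be a finite field with $q$ elements and of characteristic $p$. Let $K=k(C)$ be the function field of a smooth, projective, geometrically irreducible curve $C$ over $k$. We fix an elliptic curve $E$ over $K$ and its Kodaira--N\'eron model $S\rightarrow C$. Throughout the paper $S$ is supposed to have a singular fibre. For $K=k(t)$ this is automatic as soon as $E(K)$ is infinite. A non--zero point $R\in E(K)$ determines a section $\sigma_R:C\rightarrow S$ and an effective divisor $D_R=\sigma_R^{*}(\overline{O})$ on $C$, where $\overline{O}$ is the zero section. Two points $P,Q$ of infinite order give two \emph{elliptic divisibility sequences} $\{D_{nP}\}$ and $\{D_{nQ}\}$. We are interested in their \emph{greatest common divisor}
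\[\GCD(nP,nQ)=\sum_{v\in C}\min\{\ord_v D_{nP},\ord_v D_{nQ}\}\:(v).\]

Questions of this type originate in the theorem of Bugeaud, Corvaja and Zannier \cite{BCZ} on $\gcd(a^n-1,b^n-1)$ for integers $a,b$. Ailon and Rudnick \cite{AR} proved that for multiplicatively independent complex polynomials this greatest common divisor has bounded degree. Silverman \cite{Sil_EDS} proposed an elliptic analogue in characteristic $0$ and proved it for constant $j$--invariants. It was established for arbitrary $j$--invariants by Ghioca, Hsia and Tucker \cite{GHT}, and extended to split semiabelian varieties in \cite{BCT}.

Over a finite field the picture is different. For monic non--constant $a,b\in k[t]$ the degree of $\gcd(a^n-1,b^n-1)$ grows linearly along an infinite sequence of indices prime to $p$, cf. \cite{Sil_Gm}. By \cite[Thm. 10]{Sil_EDS} the same holds for $\GCD(nP,nQ)$ when $K=k(t)$, $p\geq 5$ and $j(E)\in k$. This led Silverman to the following statement \cite[Conj. 9]{Sil_EDS}: \emph{for every elliptic curve $E$ over $k(t)$ and all non--torsion points $P,Q\in E(k(t))$ there is a constant $c>0$ such that}
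\begin{equation}\label{eq:conj}
\deg\GCD(nP,nQ)\geq cn\quad\textit{for infinitely many $n\geq 1$ with $p\nmid n$.}
\end{equation}

We show that this conjecture is false. The obstruction is elementary and has no counterpart for the multiplicative group: an elliptic curve in characteristic $p$ can have a rational point of order $p$. Most of the work goes into the converse, which says that nothing else can keep the common divisors bounded. Together the two results decide \eqref{eq:conj} for every pair of points, in every characteristic, with one exception. When $j(E)$ is non--constant and $P,Q$ are independent we neither prove nor disprove \eqref{eq:conj}. There we obtain the lower bound $c\sqrt{n}$, and we show that the places of norm $O(n)$, which account for \eqref{eq:conj} when $j(E)$ is constant, are too few to give a linear bound.

The results are stated in Section \ref{sec:main} and the notation is listed in Section \ref{sec:notation}. Section \ref{sec:prelim} contains the facts about heights and reduction that we need. In Section \ref{sec:bounded} we describe the obstruction and bound its size with the height formula of Shioda \cite{Shioda}.

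Section \ref{sec:kummer} is devoted to Kummer theory at the prime $p$. We produce many places at which a given group of points reduces to a group of order prime to $p$. The argument is modelled on the Kummer theory of Ribet \cite{Ribet} and on its applications to orders of reductions over number fields by Pink \cite{Pink}, Perucca \cite{Perucca} and Jones and Rouse \cite{JR}. Division by $p$ was used for a related problem over function fields by Hall and Voloch \cite{HV}. We control inseparability with a theorem of Ghioca \cite{Ghioca}. In Section \ref{sec:counting} we turn these places into common divisors, following the idea of \cite{Sil_EDS} of taking for $n$ the number of points on a reduction. The counterexamples are written down in Section \ref{sec:examples}.

\section{Main theorems}\label{sec:main}
\begin{theorem}\label{thm:counter}
Let $q\in\{2,3,5,7,11^2\}$. There exist an elliptic curve $E$ over $\F_q(t)$ with non--constant $j$--invariant and non--torsion points $P,Q\in E(\F_q(t))$ such that $\deg\GCD(nP,nQ)$ is bounded on the set of $n$ prime to $p$. For $q=2,3,5$ one can achieve $\GCD(nP,nQ)=0$ for all such $n$.

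Over $\F_2(t)$ the degree is also bounded for a certain curve with constant $j$--invariant and two points which are linearly independent over $\Z$.
\end{theorem}

Let $\mathcal{R}=\End_K(E)$. This ring equals $\Z$ unless $j(E)$ is constant. To a non--zero $\mathcal{R}$--submodule $\Gamma$ of $E(K)$ we attach the divisor
\[D_{\Gamma}=\sum_{v\in C}\min_{R\in\Gamma\setminus\{O\}}(\ord_v D_R)\:(v).\]
We will see in Lemma \ref{lem:module} that $\GCD(nP,nQ)=D_{n\Gamma}$ for $\Gamma=\mathcal{R}P+\mathcal{R}Q$. The next two theorems hold for any curve $C$, any $p$ and any number of generators.

\begin{theorem}\label{thm:bounded}
Let $\Gamma$ be an infinite $\mathcal{R}$--submodule of $E(K)$ which contains a point $T$ of order $p$. For all $n$ prime to $p$ we have
\[D_{n\Gamma}\leq D_T\qquad\textrm{and}\qquad\deg D_{n\Gamma}\leq\tfrac{1}{2}\chi(S).\]
\end{theorem}

\begin{theorem}\label{thm:unbounded}
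Let $\Gamma$ be an infinite $\mathcal{R}$--submodule of $E(K)$ without points of order $p$. There exists $c>0$ such that $\deg D_{n\Gamma}\geq cn^{\theta}$ for infinitely many $n$ prime to $p$, where
\begin{itemize}
\item[(i)] $\theta=1/2$ in all cases,
\item[(ii)] $\theta=1$ if $j(E)$ is constant,
\item[(iii)] $\theta=2$ if $\Gamma$ has rank $1$ over $\Z$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor:main}
Let $K=k(t)$ and let $P,Q\in E(K)$ be non--torsion points.
\begin{itemize}
\item[(i)] The degree of $\GCD(nP,nQ)$ is bounded for $p\nmid n$ if and only if $\mathcal{R}P+\mathcal{R}Q$ contains a point of order $p$. This can happen only for $p\leq 11$, and for constant $j(E)$ only for $p=2$.
\item[(ii)] Suppose that $j(E)$ is constant or that $P,Q$ are linearly dependent over $\Z$. Then \eqref{eq:conj} holds for some $c>0$ if and only if $\mathcal{R}P+\mathcal{R}Q$ contains no point of order $p$.
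\end{itemize}
\end{corollary}
By Theorem \ref{thm:counter} both restrictions on $p$ in (i) are sharp.

\section{Notation}\label{sec:notation}
\begin{itemize}
\item $\chi(S)$ -- the Euler characteristic of the structure sheaf of $S$
\item $\overline{K}$, $K^{s}$, $\Kp$ -- an algebraic closure of $K$, and the separable and perfect closures of $K$ inside it
\item $G$ -- the group $\Aut(\overline{K}/K)=\Gal(K^s/K)$; its fixed field in $\overline{K}$ is $\Kp$
\item $k(v)$, $\deg v$ -- the residue field of a place $v$ of $K$ and its degree over $k$
\item $E_v$ -- the reduction of $E$ at a place $v$ of good reduction
\item $E[m]$ -- the group of points of $E(\overline{K})$ killed by $m$
\item $E^{(p)}$ -- the curve obtained by raising the coefficients of $E$ to the $p$-th power
\item $\pairing{\cdot}{\cdot}$ -- the height pairing, normalised as in \cite{Shioda}
\item $d(n)$ -- the number of positive divisors of $n$
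\end{itemize}

\section{Preliminaries}\label{sec:prelim}
The group $E(K)$ is finitely generated by the Mordell--Weil theorem. Let $\mathcal{E}$ be the N\'eron model of $E$, i.e. the smooth locus of $S\rightarrow C$. For a place $v$ with local ring $(\mathcal{O}_v,\mathfrak{m}_v)$ and for $r\geq 1$ we put
\[E(K)_{v,r}=\ker\left(E(K)=\mathcal{E}(\mathcal{O}_v)\rightarrow\mathcal{E}(\mathcal{O}_v/\mathfrak{m}_v^r)\right).\]
A non--zero point $R$ belongs to this group if and only if $\ord_v D_R\geq r$.

\begin{lemma}\label{lem:module}
Let $P,Q\in E(K)$ be non--torsion points and $\Gamma=\mathcal{R}P+\mathcal{R}Q$. Then $\GCD(nP,nQ)=D_{n\Gamma}$ for all $n\geq 1$.
\end{lemma}
\begin{proof}
Every element of $\mathcal{R}$ extends to an endomorphism of $\mathcal{E}$, so $E(K)_{v,r}$ is an $\mathcal{R}$--module. Hence it contains $nP$ and $nQ$ if and only if it contains $n\Gamma$.
\end{proof}

By \cite[Thm. 8.4, Thm. 8.6]{Shioda} a non--zero point $R$ satisfies
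\begin{equation}\label{eq:shioda}
\pairing{R}{R}=2\chi(S)+2\deg D_R-\sum_{w\in C(\overline{k})}c_w(R).
\end{equation}
The left-hand side vanishes for torsion points and is positive otherwise. The term $c_w(R)$ is non--negative and vanishes when the fibre above $w$ is irreducible. For reducible fibres it is bounded as in Table \ref{tab:corr}, cf. \cite[(8.16)]{Shioda}.

\begin{table}[htb]
\[\begin{array}{c|cccccc}
\textrm{type of the fibre} & I_b & I_b^{*} & III & IV & IV^{*} & III^{*}\\
\hline
\textrm{upper bound for }c_w(R) & b/4 & 1+b/4 & 1/2 & 2/3 & 4/3 & 3/2\\
\textrm{Euler number} & b & b+6 & 3 & 4 & 8 & 9
\end{array}\]
\caption{Correcting terms and Euler numbers}\label{tab:corr}
\end{table}

The estimate of the correcting terms in the next lemma comes from \cite[Lem. 3]{Elkies} and \cite[Lem. 7.3]{Nas}. We recall the proof because we also need it for $p=2,3$.

\begin{lemma}\label{lem:height}
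For every non--zero $R\in E(K)$ we have
\[\tfrac12\pairing{R}{R}-\chi(S)\leq\deg D_R\leq\tfrac12\pairing{R}{R}+\tfrac12\chi(S).\]
\end{lemma}
\begin{proof}
By Table \ref{tab:corr} the term $c_w(R)$ is at most a quarter of the Euler number of the fibre. In every characteristic this Euler number is at most the order of the minimal discriminant at $w$, and these orders add up to $12\chi(S)$. So $0\leq\sum_w c_w(R)\leq 3\chi(S)$, and we apply \eqref{eq:shioda}.
\end{proof}

We call $E$ \emph{ordinary} if $E[p]\neq 0$. In that case $E[p^m]$ is cyclic of order $p^m$. We call a place $v$ \emph{ordinary} if $E$ has good reduction at $v$ and $E_v$ is ordinary. If $E$ is ordinary, then so are all but finitely many places. If $E$ is not ordinary, then $j(E)$ is constant and all the curves $E_v$ are supersingular.

\begin{lemma}\label{lem:reduction}
Let $v$ be an ordinary place and $\overline{v}$ an extension of $v$ to $\overline{K}$. The kernel of the reduction map $E(\overline{K})\rightarrow E_v(\overline{k})$ at $\overline{v}$ is torsion--free. In particular reduction maps $E[p^m]$ bijectively onto $E_v(\overline{k})[p^m]$.
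\end{lemma}
\begin{proof}
A point in the kernel lies in the formal group of $E$ over the completion of a finite extension of $K$. This group has no torsion of order prime to $p$. Multiplication by $p$ is given by a series $g(z^p)$ with integral coefficients, and $g'(0)$ is a unit because $E_v$ is ordinary, cf. \cite[Chap. IV, \S 7]{AEC}. Thus it multiplies the valuation of a non--zero parameter $z$ by $p$, and there is no $p$--torsion. The last claim follows since both groups have $p^m$ elements.
\end{proof}

The following criterion is classical. It is used only in Section \ref{sec:examples}.

\begin{lemma}\label{lem:hasse}
Let $p\geq 5$, let $E:y^2=x^3+Ax+B$, and let $H$ be the coefficient of $x^{p-1}$ in $(x^3+Ax+B)^{(p-1)/2}$. If $H$ is the $(p-1)$-st power of an element of $K^{\times}$, then $E^{(p)}(K)$ contains a point of order $p$.
\end{lemma}
\begin{proof}
For all but finitely many $v$ we have
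\[\#E_v(k(v))\equiv 1-\mathrm{Norm}_{k(v)/\F_p}H(v)=0\pmod p\]
by the proof of \cite[Chap. V, Thm. 4.1(a)]{AEC}. Such a place is ordinary and, by Lemma \ref{lem:reduction}, its Frobenius elements act trivially on $E[p]$. The Chebotarev theorem gives $E[p]\subset E(\Kp)$. The Frobenius isogeny $E\rightarrow E^{(p)}$ maps $E[p]$ injectively into the kernel of its dual, which is a separable isogeny. So the image consists of points defined over $K^s\cap\Kp=K$.
\end{proof}

\section{Points of order $p$}\label{sec:bounded}
\begin{proof}[Proof of Theorem \ref{thm:bounded}]
Choose $n'$ with $nn'\equiv 1\pmod p$. Then $T=n(n'T)$ is a non--zero element of $n\Gamma$, hence $D_{n\Gamma}\leq D_T$. Since $\pairing{T}{T}=0$, Lemma \ref{lem:height} gives $\deg D_T\leq\frac12\chi(S)$.
\end{proof}

\begin{lemma}\label{lem:small_p}
Let $K=k(t)$ and suppose that $E(K)$ contains a point of order $p$. Then $p\leq 11$. If $j(E)$ is constant, then $p=2$.
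\end{lemma}
\begin{proof}
For non--constant $j(E)$ the point defines a non--constant map from $\mathbb{P}^1$ to the Igusa curve of level $p$. That curve has positive genus for $p\geq 13$, cf. \cite{Igusa}. See also the classification of torsion groups in \cite{McDonald}.

For constant $j(E)$ the curve $E$ over $\overline{k}(t)$ is a twist of an ordinary curve $E_0$ over $\overline{k}$. The twist is non--trivial because $S$ has a singular fibre. So a point of order $p$ on $E_0$ is fixed by an automorphism $\zeta\neq 1$, and $p$ divides $\deg(1-\zeta)\leq 4$. For $p=3$ the only such automorphism of an ordinary curve is $-1$, for which $\deg(1-\zeta)=4$. Hence $p=2$.
\end{proof}

\begin{remark}
The restriction on $p$ is special to the projective line. Any ordinary curve acquires a point of order $p$ and a point of infinite order over a finite extension of $K$. Taking a curve with non--constant $j$, we see that Theorem \ref{thm:bounded} applies over a suitable $C$ in every characteristic.
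\end{remark}

\section{Kummer theory argument}\label{sec:kummer}
The aim of this section is the following statement.

\begin{proposition}\label{prop:places}
Let $\Gamma$ be an $\mathcal{R}$--submodule of $E(K)$ without points of order $p$. Let $\Sigma_d$ be the set of places $v$ of degree $d$ and of good reduction such that the image of $\Gamma$ in $E_v(k(v))$ has order prime to $p$. There exists $c_1>0$ such that $\#\Sigma_d\geq c_1q^d/d$ for infinitely many $d$.
\end{proposition}

If $E$ is not ordinary, then all the groups $E_v(k(v))$ have order prime to $p$, and the proposition follows from the prime number theorem for $K$. Until the end of the section we assume that $E$ is ordinary.

The module $\mathcal{T}=\varprojlim E[p^m]$ is free of rank $1$ over $\Z_p$, and $G$ acts on it through a character $\rho:G\rightarrow\Z_p^{\times}$. For $R\in E(K)$ we choose points $R_m\in E(\overline{K})$ with $R_0=R$ and $pR_{m+1}=R_m$. The formula
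\[b_R(\sigma)=(\sigma R_m-R_m)_{m\geq 0}\]
defines a continuous cocycle $G\rightarrow\mathcal{T}$. Its class does not depend on the choices and is additive in $R$. We obtain a $\Z_p$--linear map
\[\kappa:E(K)\otimes\Z_p\rightarrow H^1(G,\mathcal{T})\]
which commutes with the action of $\mathcal{R}$. The image of $\kappa(R)$ in $H^1(G,E[p^m])$ vanishes if and only if $R\in p^mE(\Kp)$.

\begin{theorem}[{\cite[Thm. 1.1]{Ghioca}}]\label{thm:ghioca}
If $j(E)$ is non--constant, then the group $E(\Kp)$ is finitely generated.
\end{theorem}

\begin{lemma}\label{lem:torsion_free}
For $\Gamma$ as in Proposition \ref{prop:places} the module $\kappa(\Gamma\otimes\Z_p)$ is torsion--free.
\end{lemma}
\begin{proof}
Put $M=E(K)\otimes\Z_p$. By assumption $\Gamma\otimes\Z_p$ is a torsion--free submodule of $M$. Let $\xi\in M$ satisfy $\kappa(\xi)=0$. For each $m$ we pick $X_m\in E(K)$ with $\xi-X_m\in q^mM$. The class $\kappa(X_m)$ is divisible by $q^m$, so
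\begin{equation}\label{eq:divisible}
X_m=q^mY_m\quad\textrm{with }Y_m\in E(\Kp).
\end{equation}

Suppose that $j(E)$ is non--constant. By \eqref{eq:divisible} the image of $\xi$ in $E(\Kp)\otimes\Z_p$ is divisible by every power of $q$. It vanishes by Theorem \ref{thm:ghioca}. As $\Z_p$ is flat over $\Z$, we get $\xi=0$. So $\kappa$ is injective and we are done.

Suppose now that $j(E)$ is constant. Then $E$ becomes isomorphic over $K^s$ to an ordinary curve $E_0$ defined over $k$. The geometric endomorphism ring of $E_0$ is commutative. Hence the $q$--Frobenius endomorphism of $E_0$ commutes with the twisting cocycle and gives an element $\pi\in\mathcal{R}$. It is purely inseparable and satisfies $\pi^2-a\pi+q=0$ with $p\nmid a$. The isogeny $\pi'=a-\pi$ is therefore separable, and $\pi'\pi=q$.

By Hensel's lemma $\Z[\pi]\otimes\Z_p\cong\Z_p\times\Z_p$, where $\pi$ is a unit in the first factor and is divisible by $p$ in the second. Let $e$ be the idempotent of the first factor. Then $e\pi'$ is a multiple of $q$. Since $\pi$ is bijective on $\mathcal{T}$, we have $(1-e)\mathcal{T}=0$. It follows that
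\[\kappa(\Gamma\otimes\Z_p)=\kappa\left(e(\Gamma\otimes\Z_p)\right).\]
Moreover $e(\Gamma\otimes\Z_p)\subset\Gamma\otimes\Z_p$ because $\Gamma$ is an $\mathcal{R}$--module. So it is enough to show that $\kappa$ is injective on $eM$.

Let $\xi\in eM$ lie in the kernel. In \eqref{eq:divisible} the point $\pi^mY_m$ is a preimage of $X_m$ under the separable isogeny $\pi'^{\,m}$. Hence it is defined over $K^s\cap\Kp=K$. We conclude that $X_m\in\pi'^{\,m}E(K)$ and $\xi\in\pi'^{\,m}M$. Thus $\xi=e\xi\in q^mM$ for every $m$, and $\xi=0$.
\end{proof}

\begin{lemma}\label{lem:fixed}
Let $\Gamma$ be as in Proposition \ref{prop:places} and let $P_1,\ldots,P_r$ generate it as a group. There exists $\sigma\in G$ with $\rho(\sigma)\neq 1$ which, for all $i$ and $m$, fixes a point $X\in E(\overline{K})$ with $p^mX=P_i$.
\end{lemma}
\begin{proof}
We identify $\mathcal{T}$ with $\Z_p$ and put $b=(b_{P_1},\ldots,b_{P_r}):G\rightarrow\Z_p^r$. This map satisfies
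\[b(\sigma\tau)=b(\sigma)+\rho(\sigma)b(\tau).\]
The set $\Lambda=b(\ker\rho)$ is a closed subgroup of $\Z_p^r$, hence a submodule.

Let $\sigma_0$ be a Frobenius element at an ordinary place $v$ and put $\alpha=\rho(\sigma_0)$. The curve $E_v$ has finitely many points over each finite field. So by Lemma \ref{lem:reduction} the number $\alpha$ is not a root of unity. Put $x=b(\sigma_0)/(\alpha-1)\in\Q_p^r$. For any $\sigma\in G$ we have $\sigma_0\sigma=\tau\sigma\sigma_0$ with $\tau\in\ker\rho$. Therefore
\begin{equation}\label{eq:commutator}
(\alpha-1)\left(b(\sigma)-(\rho(\sigma)-1)x\right)=b(\sigma_0\sigma)-b(\sigma\sigma_0)=b(\tau)\in\Lambda.
\end{equation}

Let $\lambda:\Z_p^r\rightarrow\Z_p$ be a linear form which vanishes on $\Lambda$. By \eqref{eq:commutator} we have $\lambda\circ b=(\rho-1)\lambda(x)$. The class of this cocycle lies in $\kappa(\Gamma\otimes\Z_p)$. It is killed by $\alpha-1$, because $(\alpha-1)\lambda(x)\in\Z_p$. By Lemma \ref{lem:torsion_free} the class is trivial, so $\lambda\circ b=(\rho-1)u$ with $u\in\Z_p$. Evaluation at $\sigma_0$ gives $\lambda(x)=u\in\Z_p$.

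The forms $\lambda$ just considered make up the dual of the free module $\Z_p^r/(\Z_p^r\cap\Q_p\Lambda)$. All of them are integral at $x$, so we can write
\[x=z+y\quad\textrm{with }z\in\Z_p^r,\ y\in\Q_p\Lambda.\]
Choose $s\geq 1$ with $\alpha^s$ so close to $1$ that $(\alpha^s-1)y\in\Lambda$. Then choose $\tau\in\ker\rho$ with $b(\tau)=-(\alpha^s-1)y$. The element $\sigma=\tau\sigma_0^s$ satisfies $\rho(\sigma)=\alpha^s\neq 1$ and
\[b(\sigma)=b(\tau)+(\alpha^s-1)x=(\rho(\sigma)-1)z.\]
Let $P_{i,m}$ be the points used to define $b_{P_i}$, and let $z_{i,m}\in E[p^m]$ be the image of the $i$-th coordinate of $z$. The last equality says that $\sigma$ fixes $X=P_{i,m}-z_{i,m}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:places}]
Take $\sigma$ from Lemma \ref{lem:fixed} and fix $m$ with $\rho(\sigma)\not\equiv 1\pmod{p^m}$. The group $G$ acts on the finite set of points $X$ with $p^mX\in\{O,P_1,\ldots,P_r\}$ through a finite quotient $\Gal(L/K)$. Let $\mathcal{C}$ be the conjugacy class of $\sigma|_L$.

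Let $v$ be an ordinary place, unramified in $L$, with Frobenius class $\mathcal{C}$. For a suitable extension $\overline{v}$ of $v$, a Frobenius element at $\overline{v}$ agrees with $\sigma$ on $L$. By Lemma \ref{lem:fixed} the reduction of every $P_i$ then lies in $p^mE_v(k(v))$. By Lemma \ref{lem:reduction} and the choice of $m$, the Frobenius automorphism of $k(v)$ acts non--trivially on $E_v(\overline{k})[p^m]$. Hence the $p$--primary part of $E_v(k(v))$ is cyclic of order less than $p^m$. So the group $p^mE_v(k(v))$ has order prime to $p$, and $v\in\Sigma_{\deg v}$.

Let $f$ be the degree over $k$ of the constant field of $L$. On that field $\sigma$ acts as the $q^{d_0}$-th power map for some $d_0$. By the Chebotarev theorem \cite[Prop. 6.4.8]{FJ}, for $d\equiv d_0\pmod f$ the number of places of degree $d$ with Frobenius class $\mathcal{C}$ equals
\[\frac{f\cdot\#\mathcal{C}}{[L:K]}\cdot\frac{q^d}{d}+O(q^{d/2}).\]
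Only finitely many places fail to be ordinary, so the proposition follows.
\end{proof}

\section{Counting argument}\label{sec:counting}
\begin{proof}[Proof of Theorem \ref{thm:unbounded}]
Let $d$ be one of the degrees provided by Proposition \ref{prop:places}. Denote by $w_d$ the number of values taken by $\#E_v(k(v))$ for $v\in\Sigma_d$. Some value $N_d$ is taken at least $c_1q^d/(dw_d)$ times. Let $n_d$ be the largest divisor of $N_d$ that is prime to $p$.

If $v\in\Sigma_d$ and $\#E_v(k(v))=N_d$, then $n_d$ kills the image of $\Gamma$ in $E_v(k(v))$. So $v$ lies in the support of $D_{n_d\Gamma}$. Together with the Hasse bound this gives
\begin{equation}\label{eq:count}
\deg D_{n_d\Gamma}\geq\frac{c_1q^d}{w_d},\qquad n_d\leq(q^{d/2}+1)^2\leq 4q^d.
\end{equation}
The Hasse bound also gives $w_d\leq 4q^{d/2}+1\leq 5q^{d/2}$. Hence
\[\deg D_{n_d\Gamma}\geq\frac{c_1}{5}q^{d/2}\geq\frac{c_1}{10}\sqrt{n_d}.\]
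These degrees are unbounded, so the set of the integers $n_d$ is infinite. This proves (i).

If $j(E)$ is constant, then the curves $E_v$ with $v\in\Sigma_d$ are twists of a single curve over $\F_{q^d}$. The number of such twists is at most the order of the geometric automorphism group, so $w_d\leq 24$. Now \eqref{eq:count} gives $\deg D_{n_d\Gamma}\geq c_1n_d/96$, which proves (ii).

In case (iii) we write $\Gamma=\Z R\oplus\Gamma_{\mathrm{tors}}$. The order $h$ of $\Gamma_{\mathrm{tors}}$ is prime to $p$. For $n$ divisible by $h$ we have $D_{n\Gamma}=D_{nR}$. By Lemma \ref{lem:height} its degree is at least $\frac12n^2\pairing{R}{R}-\chi(S)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
We apply Lemma \ref{lem:module} and Theorems \ref{thm:bounded} and \ref{thm:unbounded} to $\Gamma=\mathcal{R}P+\mathcal{R}Q$. If $j(E)$ is non--constant and $P,Q$ are dependent, then $\mathcal{R}=\Z$ and $\Gamma$ has rank $1$. The restrictions on $p$ follow from Lemma \ref{lem:small_p}.
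\end{proof}

For constant $j(E)$ the linear lower bound comes from places whose norm $q^{\deg v}$ is comparable with the order of the group of points that defines $n$. The next proposition shows that for non--constant $j(E)$ even a single sequence has few places of small norm.

\begin{proposition}\label{prop:small_norm}
Suppose that $j(E)$ is non--constant. Let $P\in E(K)$ be a non--torsion point and let $\varepsilon>0$. For all $n\geq 1$ and $X\geq 1$ we have
\[\sum_{\substack{v\in\Supp D_{nP}\\ q^{\deg v}\leq X}}\deg v=O\left(d(n)X^{2/3+\varepsilon}\right),\]
with a constant that depends only on $K$, $E$, $P$ and $\varepsilon$.
\end{proposition}
\begin{proof}
We may restrict the sum to ordinary places. We sort them by the order $m$ of the reduction of $P$, which divides $n$. It suffices to bound the contribution of each $m$ by $O(X^{2/3+\varepsilon})$.

For $m\leq X^{1/3}$ the contribution is at most $\deg D_{mP}$, which is $O(X^{2/3})$ by Lemma \ref{lem:height}.

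Let $m>X^{1/3}$. A place of degree $s$ counted in the sum gives $s$ points of $C(\F_{q^s})$ whose fibres are ordinary and have a number of points divisible by $m$. The trace $a$ of Frobenius on such a fibre has at most $4q^{s/2}/m+1$ possible values. By Deuring's theorem \cite[Thm. 4.6]{Schoof} the number of isomorphism classes of ordinary curves over $\F_{q^s}$ with trace $a$ is the Kronecker class number of $a^2-4q^s$. This is $O(q^{s(1/2+\varepsilon)})$. The function $j(E)$ takes each value at a bounded number of points. Hence the contribution of $m$ is bounded by a constant times
\[\sum_{q^s\leq X}\left(\frac{q^{s/2}}{m}+1\right)q^{s(1/2+\varepsilon)}=O\left(X^{2/3+\varepsilon}\right).\qedhere\]
\end{proof}

\begin{remark}
Let $j(E)$ be non--constant and let $\delta>0$. By Proposition \ref{prop:small_norm} the places of norm at most $n^{3/2-\delta}$ in the support of $\GCD(nP,nQ)$ have total degree $o(n)$. So \eqref{eq:conj} can hold for independent points only because of places of larger norm, or because of unbounded multiplicities. We expect that it fails, but we have no proof.
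\end{remark}

\section{Examples}\label{sec:examples}
The examples below prove Theorem \ref{thm:counter}. In the first five the $j$--invariant is non--constant, $P$ has infinite order, $T$ has order $p$ and $Q=P+T$. Lemma \ref{lem:module} and Theorem \ref{thm:bounded} then give
\[\GCD(nP,nQ)\leq D_T\quad\textrm{for all }n\textrm{ with }p\nmid n.\]
In the last example $P$ and $Q$ are linearly independent over $\Z$. We use the standard fact that a Weierstrass equation with coefficients $a_i\in k[t]$ and $\deg a_i\leq iN$ defines a surface with $\chi(S)\leq N$.

\begin{example}
Over $\F_2(t)$ we take
\[E:y^2+xy=x^3+(t^4+t+1)x,\qquad P=(t^2,t),\qquad T=(0,0).\]
The discriminant is $(t^4+t+1)^2$ and $j(E)$ is its inverse. The point $T$ has order $2$. The place $t=0$ is ordinary, and there the non--zero point $P-T$ reduces to $O$. By Lemma \ref{lem:reduction} the point $P$ has infinite order. Since $\chi(S)=1$, Theorem \ref{thm:bounded} gives $\GCD(nP,nQ)=0$ for all odd $n$.
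\end{example}

\begin{example}
Over $\F_3(t)$ we take
\[E:y^2+xy+(t^3-t-1)y=x^3,\qquad P=(t,1),\qquad T=(0,0).\]
The discriminant is $(t^3-t-1)^3$ and $j(E)$ is its inverse. The point $T$ has order $3$. At the ordinary place $t=0$ the distinct points $P$ and $-T$ both reduce to $(0,1)$, so $P$ has infinite order. Again $\chi(S)=1$, and $\GCD(nP,nQ)=0$ for all $n$ prime to $3$.
\end{example}

\begin{example}
Over $\F_5(t)$ we take $E:y^2=x^3+3x+t^{10}$ with the points
\[P=(0,t^5),\qquad T=\left(t^4+2t^2-1,\ (t^4-1)(t^2+1)\right).\]
The duplication formula gives $x(2T)=-t^4+2t^2+1$ and $x(4T)=x(T)$. So $T$ has order $5$. The fibre $y^2=x^3+3x$ at $t=0$ has $10$ rational points, hence it is ordinary. There $P$ reduces to a point of order $2$, while $2P\neq O$. So $P$ has infinite order.

The equation is minimal at all finite places. At infinity a minimal equation is $y^2=x^3+3u^8x+u^2$ with $u=1/t$. The coordinates of $T$ are polynomials of degrees $4$ and $6$, so $T$ is integral in both models and $D_T=0$. We get $\GCD(nP,nQ)=0$ for all $n$ prime to $5$.
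\end{example}

\begin{example}
Over $\F_7(t)$ we start with
\[E':y^2=x^3+(t^2+1)x+5,\qquad P'=(1,t).\]
The discriminant is a constant multiple of $t^2(t^2-1)(t^2-3)$, and the surface has $\chi=1$. Its reducible fibres are of type $I_2$ at $t=0$ and of type $I_0^{*}$ at infinity. By \eqref{eq:shioda} and Table \ref{tab:corr} we have $\pairing{P'}{P'}\geq 2-\frac12-1>0$.

In the notation of Lemma \ref{lem:hasse} we have $H=3B=1$. So the curve
\[E=E'^{(7)}:y^2=x^3+(t^{14}+1)x+5\]
has a rational point $T$ of order $7$. The image $P=(1,t^7)$ of $P'$ under the Frobenius isogeny has infinite order.
\end{example}

\begin{example}
Let $\beta\in\F_{121}$ satisfy $\beta^2=7$. Over $\F_{121}(t)$ we start with
\[E':y^2=x^3+t^3x+5t^7,\qquad P'=(6t^4,\beta t^6).\]
The discriminant is a constant multiple of $t^9(t^5+1)$, and the surface has $\chi=2$. Its reducible fibres are of type $III^{*}$ at $t=0$ and of type $II^{*}$ at infinity. The latter has a single simple component, so its correcting term vanishes. Hence $\pairing{P'}{P'}\geq 4-\frac32>0$.

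Here $H=9AB=t^{10}$. By Lemma \ref{lem:hasse} the curve
\[E=E'^{(11)}:y^2=x^3+t^{33}x+5t^{77}\]
has a rational point $T$ of order $11$. The point $P=(6t^{44},-\beta t^{66})$ is the image of $P'$ and has infinite order.
\end{example}

\begin{example}
Put $a=t+t^{-2}\in\F_2(t)$ and consider
\[E:y^2+xy=x^3+ax^2+1,\qquad P=(t,0),\qquad Q=(t^{-2},1+t^{-1}+t^{-2}).\]
This curve has $j(E)=1$, and the point $T=(0,1)$ has order $2$. The formula
\[\pi(x,y)=(x^2,y^2+ax^2)\]
defines an endomorphism of $E$ of degree $2$. The points $\pi^mP$ have distinct $x$--coordinates $t^{2^m}$, so $P$ has infinite order. The addition formula gives $Q=\pi P+T$.

A relation $rP+sQ=O$ with $r,s\in\Z$ implies $(2r+2s\pi)P=O$, hence $r+s\pi=0$. Comparing degrees we get $r^2=2s^2$, so $r=s=0$. Thus $P$ and $Q$ generate a free group of rank $2$.

Nevertheless $T=Q-\pi P$ belongs to $\mathcal{R}P+\mathcal{R}Q$. The model $y^2+txy=x^3+(t^3+1)x^2+t^6$ shows that $\chi(S)\leq 2$. Therefore $\deg\GCD(nP,nQ)\leq 1$ for all odd $n$. This shows that \cite[Thm. 10]{Sil_EDS} does not extend to characteristic $2$, and that the module $\mathcal{R}P+\mathcal{R}Q$ in Corollary \ref{cor:main} cannot be replaced by the group $\Z P+\Z Q$.
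\end{example}

\end{document}
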